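\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\LL{\mathcal L}
\def\EE{\mathcal E}
\def\Tail{{\rm T}}
\def\osc{\mathop{\rm osc}\limits}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A Wiener-type test for the Neumann problem\\ for regional fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for regional fractional $p$-Laplacians in an arbitrary measurable set.
Solutions are locally bounded up to the boundary and satisfy a Harnack inequality there. They are continuous
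at every boundary point where an explicit integral of the volume density diverges. Examples show that the
dependence of the Harnack constant on the density is optimal and, for $sp<n$, that so is the integral test.

\medskip
\noindent{\footnotesize\textbf{2020 Mathematics Subject Classification:} 35R11; 35B65; 31B25.}
\end{abstract}

\section{Introduction}

This paper deals with the boundary behaviour of solutions to the Neumann problem for the {\em regional}
(or {\em restricted}) {\em fractional Laplacian}
$$
(-\Delta)^s_\Omega u(x)={\rm P.V.}\int\limits_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad s\in(0,1),
$$
and for its nonlinear versions, in sets $\Omega\subseteq\R^n$ that have no regularity at all.

The linear problem is associated with the reflected stable process of \cite{BBC}; see \cite{W} for its variational theory.
H\"older continuity up to the boundary was proved in \cite{AFR} for Lipschitz domains, and sharp estimates in smoother
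domains are given in \cite{F,FR}. The heat kernel estimates of \cite{CK} yield Harnack and H\"older estimates under the
{\em measure density condition}
\begin{equation}\label{eq:MD}
|\Omega\cap B_r(x)|\ge c\,r^n\qquad\text{for all $x\in\Omega$ and $r\in(0,1)$},
\end{equation}
and the recent papers \cite{CC,Mu} treat reflected jump processes in metric spaces under the analogous hypothesis.

Condition (\ref{eq:MD}) marks the limit of the usual methods: a domain supports the fractional Sobolev embedding
if and only if it satisfies (\ref{eq:MD}), see \cite{Z}. As far as we know, two basic questions about other domains have remained open.
Are solutions bounded near the boundary? How fast may the density of $\Omega$ degenerate at a point before
continuity is lost? We answer both questions.

\medskip

The operators we consider are the following. Let $n\ge2$, $s\in(0,1)$, $p\in(1,\infty)$ and let $\Omega\subseteq\R^n$ be measurable.
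Take a symmetric measurable kernel $K$ with
$$
\Lambda^{-1}\le K(x,y)\,|x-y|^{n+sp}\le\Lambda,
$$
put $J(t)=|t|^{p-2}t$, and define
$$
\EE(u,\psi)=\frac12\iint\limits_{\Omega\times\Omega}J(u(x)-u(y))\,(\psi(x)-\psi(y))\,K(x,y)\,dxdy .
$$
Given an open set $G\subseteq\R^n$, let $X(G)$ be the space of functions $u$ on $\Omega$ such that
$$
u\in W^{s,p}(\Omega\cap G')~\text{ for all open $G'\Subset G$},\qquad
\int\limits_\Omega\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\,dy<\infty .
$$
A {\em test function} is any $\psi\in W^{s,p}(\Omega)$ that vanishes outside a compact subset of $G$.
For $f\in L^\infty(\Omega\cap G)$ we write $\LL u\le f$ {\em in} $G$ if $u\in X(G)$ and
$$
\EE(u,\psi)\le\int\limits_\Omega f\psi\,dx\qquad\text{for all test functions $\psi\ge0$.}
$$
The relations $\LL u\ge f$ and $\LL u=f$ are defined accordingly. Test functions are not required to vanish on $\partial\Omega$,
so this formulation contains the Neumann condition on $G\cap\partial\Omega$.

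Our estimates depend on $\Omega$ only through the density
$$
\delta(x_0,r)=\frac{|\Omega\cap B_r(x_0)|}{|B_r|}
$$
at the point under consideration. They involve the exponents
\begin{equation}\label{eq:theta}
\theta=\frac{(1-s)p}{n-1},\qquad \kappa=\frac{1-\theta}{p-1}.
\end{equation}
{\em We assume that $\theta<1$.} For $p=2$ this covers all $s$ if $n\ge3$, and $s>\frac12$ if $n=2$.
The other cases are discussed in Remark \ref{R:theta}.

Theorems \ref{T:sup} and \ref{T:Har} give local boundedness and a Harnack inequality up to the boundary, in every set $\Omega$.
The main result, Theorem \ref{T:W}, states that all solutions are continuous at $x_0$ provided that
\begin{equation}\label{eq:W}
\int\limits_0^1\delta(x_0,r)^\kappa\,\frac{dr}{r}=\infty .
\end{equation}
In the linear case $\kappa=\frac{n+2s-3}{n-1}$. Nothing is assumed about $\Omega$ at points other than $x_0$.
By Theorem \ref{T:sharp}, if $sp<n$ then no weaker monotone lower bound on the density implies continuity.
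Condition (\ref{eq:W}) resembles the Wiener criterion for the nonlocal Dirichlet problem \cite{KLL,BBK}, with the volume of
$\Omega$ in place of the capacity of its complement. It has no counterpart for $s=1$, see Remark \ref{R:local}.

The proofs of the positive results use a De Giorgi iteration without any Sobolev or Poincar\'e inequality. We start from a Caccioppoli inequality
whose error term contains the {\em product} of the values of the truncated solution at the two ends of a jump.
For $p=2$ an inequality of this form, together with the killing measure and the tail relative to $\Omega$,
appears in \cite[Section 3]{MN}; see also \cite{DKP2}. The product is supported in $A\times A$, where $A$ is a level set, and
a cut-off function adapted to $A$ makes its contribution smaller by the factor $|A|^\theta$. This factor replaces the Sobolev gain.
The optimization of radial cut-off functions, and the resulting appearance of $n-1$, go back to \cite{BS} for local equations.
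For coercivity we use only the jumps that leave the level set; the importance of this term was recognized in \cite{CCV,Co}.
For interior Harnack inequalities we refer to \cite{DKP1,Co}.

\medskip

Section 2 contains three auxiliary lemmata. In Section 3 we prove the Caccioppoli inequality and a De Giorgi lemma.
The main results and their corollaries are in Section 4. The counterexamples are constructed in the Appendix.

\bigskip
{\small\noindent{\bf Notation.}
We put $\sigma=sp$, $\beta=n+sp$, $B_r=B_r(0)$, $\Omega_r=\Omega\cap B_r$ and $u^+=\max\{u,0\}$.
The symbols $\sup$, $\inf$ and ${\rm osc}$ refer to essential bounds. For measurable $E\subseteq\R^n$,
$$
[u]_E^p=\iint\limits_{E\times E}\frac{|u(x)-u(y)|^p}{|x-y|^{\beta}}\,dxdy,\qquad
W^{s,p}(E)=\{u\in L^p(E)~|~[u]_E<\infty\},
$$
and $u_E$ is the mean value of $u$ on $E$. We also write
$$
\Psi_\f(x,y)=\frac{|\f(x)-\f(y)|^p}{|x-y|^\beta},\qquad
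\Tail(u;x_0,r)=\Big(r^\sigma\int\limits_\Omega\frac{|u(y)|^{p-1}}{(r+|y-x_0|)^\beta}\,dy\Big)^{\frac1{p-1}} .
$$
The letter $c$ stands for positive constants that depend only on $n,s,p,\Lambda$ and may change from line to line.
In particular, they never depend on $\Omega$.}

\section{Preliminaries}

\begin{Lemma}\label{L:test}
Let $u\in X(G)$. The integral $\EE(u,\psi)$ converges absolutely for every test function $\psi$.
If $\f\ge0$ is Lipschitz and has compact support in $G$, then $(u-k)^+\f^p$ is a test function for every $k\in\R$.
\end{Lemma}

\proof
Let $\psi$ vanish outside the compact set $F$, and take an open set $G'$ with $F\subset G'\Subset G$.
On $(\Omega\cap G')^2$ we apply H\"older's inequality. For $x\in F$ and $y\notin G'$, the kernel is bounded by a multiple of
$(1+|y|)^{-\beta}$. This proves the first claim.

For the second one put $w=(u-k)^+$ and $\zeta=\f^p$. On $(\Omega\cap G')^2$ we use
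$$
|(w\zeta)(x)-(w\zeta)(y)|\le\|\zeta\|_\infty|u(x)-u(y)|+w(y)|\zeta(x)-\zeta(y)|
$$
and the boundedness of $\int_{\R^n}\Psi_\zeta(x,y)\,dx$. The remaining pairs are treated as before.
\QED

\begin{Lemma}\label{L:alg}
If $a\ge b\ge0$ and $\xi,\eta\ge0$, then
$$
(a-b)^{p-1}(a\xi^p-b\eta^p)\ge-c\,a^{p-1}b\,|\xi-\eta|^p .
$$
\end{Lemma}

\proof
We may assume that $a>b>0$. Put $\lambda=1-(b/a)^{1/(p-1)}$. By convexity,
$$
\eta^p\le(1-\lambda)^{1-p}\xi^p+\lambda^{1-p}|\xi-\eta|^p=\frac ab\,\xi^p+\lambda^{1-p}|\xi-\eta|^p .
$$
It remains to note that $\lambda\ge\min\{1,\frac1{p-1}\}\,\frac{a-b}a$.
\QED

The exponent $\theta$ comes from the next lemma, in which the cut-off function is chosen after the set $A$.

\begin{Lemma}\label{L:cut}
Let $0<\rho<R\le2$ and let $A\subseteq B_R$ be measurable. There exists a Lipschitz function $\f:\R^n\to[0,1]$ such that
$\f=1$ in $B_\rho$, $\f=0$ outside $B_{(\rho+R)/2}$ and
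$$
\int\limits_A\Psi_\f(x,y)\,dy\le\frac{c\,|A|^\theta}{(R-\rho)^{p+1}}\qquad\text{for all $x\in\R^n$.}
$$
\end{Lemma}

\proof
Assume $|A|>0$ and put $d=(R-\rho)/2$. Define
$$
S=\Big\{t\in(\rho,\rho+d)~\Big|~\big|\{y\in A~|~t-h\le|y|\le t+h\}\big|\le\frac{12h|A|}d\ \text{ for all $h>0$}\Big\}.
$$
The image of $\chi_A\,dy$ under $y\mapsto|y|$ is a measure of mass $|A|$ on the line. The weak type $(1,1)$ inequality for its
maximal function gives $|S|\ge d/2$. We set
$$
\f(x)=\frac{|S\cap(|x|,\infty)|}{|S|},
$$
so that $\f$ has Lipschitz constant at most $2/d$.

Fix $x$ and $h>0$. If $\f(y)\ne\f(x)$ for some $y\in\overline B_h(x)$, then there is $t\in S$ with $\big||x|-t\big|\le h$.
In this case $\overline B_h(x)$ lies in the shell $t-2h\le|y|\le t+2h$. Therefore
$$
\big|\{y\in A\cap\overline B_h(x)~|~\f(y)\neq\f(x)\}\big|\le c\min\{h^n,\,h|A|/d\}.
$$
We sum over $h=2^j$, $j\in\mathbb Z$. Since $p-\sigma=\theta(n-1)$ and $0<\theta<1$, we get
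$$
\int\limits_A\Psi_\f(x,y)\,dy\le\frac c{d^p}\sum_h\min\Big\{h^{\theta(n-1)},\,h^{-(1-\theta)(n-1)}\frac{|A|}d\Big\}
\le\frac c{d^p}\Big(\frac{|A|}d\Big)^\theta .
$$
As $d\le1$, the conclusion follows.
\QED

We will use the following scaling. If $\LL u\le f$ in $B_{2r}(x_0)$, then $u(x_0+r\,\cdot)$ satisfies an inequality of the same type
in $B_2$. The new set is $r^{-1}(\Omega-x_0)$, the new right-hand side is $r^\sigma f(x_0+r\,\cdot)$, and $\Lambda$ is unchanged.

\section{Pointwise estimates for subsolutions}

In this section $\LL u\le f$ in $B_2$. For $k\in\R$ and $x\in\Omega$ with $u(x)>k$ we put
$$
M_k(x)=\int\limits_{\{y\in\Omega\,|\,u(y)\le k\}}(u(x)-u(y))^{p-1}K(x,y)\,dy .
$$
This is a weighted killing measure of the set $\{u>k\}$ relative to $\Omega$. Notice that $M_{k'}(x)\ge M_k(x)$ if $k\le k'<u(x)$.

\begin{Lemma}\label{L:Cacc}
Let $R<2$, $w=(u-k)^+$ and $A=\{x\in\Omega_R~|~u(x)>k\}$. If $\f\ge0$ is Lipschitz and has compact support in $B_R$, then
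\begin{multline}\label{eq:Cacc}
\int\limits_Aw\f^p\Big(M_k(x)-f(x)-\int\limits_{\Omega\setminus B_R}w(y)^{p-1}K(x,y)\,dy\Big)dx\\
\le c\iint\limits_{A\times A}w(x)^{p-1}w(y)\,\Psi_\f(x,y)\,dxdy
\le c\int\limits_Aw^p\,dx\cdot\sup_{x\in A}\int\limits_A\Psi_\f(x,y)\,dy .
\end{multline}
\end{Lemma}

\proof
We test with $\psi=w\f^p$, which vanishes outside $A$. The set $\Omega$ is the disjoint union of $A$, $\{u\le k\}$ and
$A'=\{u>k\}\setminus B_R$. Hence, by the symmetry of $K$,
\begin{align*}
\int\limits_Af\psi\,dx\ge\EE(u,\psi)&=\frac12\iint\limits_{A\times A}J(w(x)-w(y))(\psi(x)-\psi(y))K\,dxdy\\
&\quad+\int\limits_A\psi M_k\,dx+\int\limits_A\psi(x)\int\limits_{A'}J(w(x)-w(y))K\,dy\,dx .
\end{align*}
In the last term we use $J(w(x)-w(y))\ge-w(y)^{p-1}$. In the integral over $A\times A$ we may restrict, by symmetry, to the pairs with
$w(x)\ge w(y)$, and we apply Lemma \ref{L:alg}. This gives the first inequality in (\ref{eq:Cacc}). The second one follows from
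$w(x)^{p-1}w(y)\le w(x)^p+w(y)^p$.
\QED

All the positive results of the paper are deduced from the following De Giorgi lemma. We put $\gamma=n+p+1$.

\begin{Lemma}\label{L:DG}
There exists $\eps=\eps(n,s,p,\Lambda)>0$ with the following property. Let $1\le\rho<R\le\frac32$, $k\in\R$ and $h,Q>0$. Put
$$
d=R-\rho,\qquad w=(u-k)^+,\qquad Y=h^{-p}\int\limits_{\Omega_R}w^p\,dx,
$$
and assume that
\begin{itemize}
\item[(a)] $M_k(x)\ge Q\max\{1,w(x)/h\}^{p-1}$ for a.e. $x\in\Omega_R$ with $u(x)>k$;
\item[(b)] $\displaystyle\|f\|_\infty+d^{-\beta}\int_{\Omega\setminus B_R}w(y)^{p-1}|y|^{-\beta}\,dy\le\eps Q$;
\item[(c)] $Y+Y^\theta\le\eps\,d^\gamma Qh^{1-p}$.
\end{itemize}
Then $u\le k+h$ a.e. in $\Omega_\rho$.
\end{Lemma}

\proof
For $j\ge0$ we put
$$
r_j=\rho+2^{-j}d,\quad k_j=k+(1-2^{-j})h,\quad w_j=(u-k_j)^+,\quad Y_j=h^{-p}\int\limits_{\Omega_{r_j}}w_j^p\,dx .
$$
Let $b=2^{2\gamma/\theta}$. It suffices to prove by induction that
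\begin{equation}\label{eq:ind}
Y_i\le b^{-i}Y\qquad\text{for all $i\ge0$.}
\end{equation}
Since $Y_0=Y$, we may assume (\ref{eq:ind}) for $i\le j$. Let $A=\{x\in\Omega_{r_j}~|~u(x)>k_{j+1}\}$. On $A$ we have $w_j\ge2^{-j-1}h$, so
\begin{equation}\label{eq:A}
|A|\le2^{(j+1)p}\,Y_j .
\end{equation}
Let $\f$ be the function given by Lemma \ref{L:cut} for the set $A$ and the radii $r_{j+1}<r_j$.

We first estimate the tail at a point $x\in{\rm supp}\,\f$. If $|y|\ge R$, then $|x-y|\ge d|y|/6$. If $r_{i+1}\le|y|<r_i$ with $0\le i<j$, then
$$
|x-y|\ge2^{-i-3}d\qquad\text{and}\qquad w_{j+1}(y)^{p-1}\le2^{i+1}h^{-1}w_i(y)^p .
$$
Using (b), (c), the induction hypothesis and $b\ge2^{\beta+2}$, we obtain
$$
f(x)+\int\limits_{\Omega\setminus B_{r_j}}w_{j+1}^{p-1}K(x,y)\,dy\le c\eps Q+c\,d^{-\beta}h^{p-1}\sum_{i<j}2^{i(\beta+1)}Y_i\le c\eps Q\le\frac Q2,
$$
provided that $\eps$ is small.

Now we apply Lemma \ref{L:Cacc} at the level $k_{j+1}$ in the ball $B_{r_j}$. By (a) and the last estimate, on $A\cap{\rm supp}\,\f$ the expression in parentheses in
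(\ref{eq:Cacc}) is at least $\frac12M_k\ge\frac Q2(w_{j+1}/h)^{p-1}$. Lemma \ref{L:cut} and (\ref{eq:A}) then give
$$
\frac Q2\,h\,Y_{j+1}\le c\,h^pY_j\Big(\frac{2^{j+1}}d\Big)^{p+1}\big(2^{(j+1)p}Y_j\big)^\theta .
$$
By (c), (\ref{eq:ind}) and $b^\theta\ge2^{2p+1}$, it follows that
$$
Y_{j+1}\le c\,2^{j(2p+1)}\,\frac{h^{p-1}}{d^\gamma Q}\,Y_j^{1+\theta}\le c\eps\,2^{j(2p+1)}b^{-j\theta}\,b^{-j}Y\le c\eps\,b^{-j}Y .
$$
If $c\eps\le1/b$, this is (\ref{eq:ind}) for $i=j+1$.
\QED

\section{Main results}

We begin with two estimates that need no hypothesis on $\Omega$. In both of them $\delta=\delta(x_0,r)$ is assumed to be positive, since otherwise
there is nothing to estimate.

\begin{Theorem}\label{T:sup}
If $\LL u\le f$ in $B_{2r}(x_0)$, then
$$
\sup_{\Omega\cap B_r(x_0)}u\le c\,\delta^{-\frac1{\theta(p-1)}}\Big(\Tail(u^+;x_0,r)+\big(r^{\sigma}\|f\|_\infty\big)^{\frac1{p-1}}\Big).
$$
\end{Theorem}

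\proof
By scaling we take $x_0=0$ and $r=1$. Put
$$
W=\int\limits_\Omega\frac{dy}{(1+|y|)^\beta},\qquad T=\int\limits_\Omega\frac{u^+(y)^{p-1}}{(1+|y|)^\beta}\,dy+\|f\|_\infty .
$$
We may assume $T>0$. Clearly
\begin{equation}\label{eq:Wd}
\delta\le c|\Omega_2|\le cW,\qquad W\le c .
\end{equation}
Fix $1\le\rho<R\le\frac32$ and let $d=R-\rho$. We apply Lemma \ref{L:DG} with $k=2h$.

Suppose that $h^{p-1}\ge2T/W$. By Chebyshev's inequality, the integral of $(1+|y|)^{-\beta}$ over $\{u\le h\}$ is at least $W/2$.
Since $|x-y|\le2(1+|y|)$ for $x\in B_2$, we get $M_k\ge c_0W(h+w)^{p-1}$ with $c_0=c_0(n,s,p,\Lambda)>0$.
Thus (a) holds with $Q=c_0Wh^{p-1}$. Conditions (b) and (c) hold as soon as
$$
h^{p-1}\ge c\,d^{-\beta}\,\frac TW,\qquad h^p\ge c\,(d^\gamma W)^{-1/\theta}\int\limits_{\Omega_R}(u^+)^p\,dx
$$
with $c$ large enough; notice that the second inequality forces $Y\le1$. Consequently $S(\rho):=\sup_{\Omega_\rho}u^+$ satisfies
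$$
S(\rho)\le c\,d^{-a}\Big[\Big(W^{-1/\theta}\int\limits_{\Omega_R}(u^+)^p\,dx\Big)^{\frac1p}+\Big(\frac TW\Big)^{\frac1{p-1}}\Big]
$$
for some $a=a(n,s,p)>0$. In particular, $S(\frac54)<\infty$.

Next we use $\int_{\Omega_R}(u^+)^p\le cS(R)T$, the bound $W^{-1}\le cW^{-1/\theta}$ and Young's inequality. For $1\le\rho<R\le\frac54$ they give
$$
S(\rho)\le\frac12S(R)+c\,(R-\rho)^{-\frac{ap}{p-1}}\big(W^{-1/\theta}T\big)^{\frac1{p-1}} .
$$
The term $\frac12S(R)$ is removed by the standard iteration over radii \cite[Lemma 6.1]{G}, and we arrive at
\begin{equation}\label{eq:supW}
\sup_{\Omega_1}u\le c\,\big(W^{-1/\theta}T\big)^{\frac1{p-1}} .
\end{equation}
In view of (\ref{eq:Wd}), the theorem follows.
\QED

\begin{Theorem}\label{T:Har}
Let $u\ge0$ in $\Omega$. If $\LL u\ge0$ in $B_{2r}(x_0)$, then
\begin{equation}\label{eq:weak}
\Tail(u;x_0,r)\le c\inf_{\Omega\cap B_r(x_0)}u .
\end{equation}
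If $\LL u=0$ in $B_{2r}(x_0)$, then
\begin{equation}\label{eq:Har}
\sup_{\Omega\cap B_r(x_0)}u\le c\,\delta^{-\frac1{p-1}\left(\frac1\theta-\theta\right)}\inf_{\Omega\cap B_r(x_0)}u .
\end{equation}
\end{Theorem}

\proof
We keep the normalization and the notation of the previous proof, with $f=0$ and $T>0$. Define $h$ by
$$
h^{p-1}=\lambda TW^{-\theta},
$$
where $\lambda>0$ is small. Then $h^{p-1}W\le c\lambda T$. We apply Lemma \ref{L:DG} to $-u$, with $k=-2h$, $\rho=1$ and $R=\frac32$.
Here $w=(2h-u)^+\le2h$ in $\Omega$.

For $x\in\Omega_2$ with $u(x)<2h$ we have
$$
M_k(x)\ge c^{-1}\int\limits_\Omega\frac{\big((u(y)-2h)^+\big)^{p-1}}{(1+|y|)^\beta}\,dy\ge2c_0T-ch^{p-1}W\ge c_0T
$$
if $\lambda$ is small, with $c_0>0$ independent of $\lambda$. So (a) holds with $Q=2^{1-p}c_0T$.
The left-hand side of (b) is at most $ch^{p-1}W\le c\lambda T$. Finally, $Y\le2^p|\Omega_2|\le cW$, whence
$Y+Y^\theta\le cW^\theta=c\lambda Th^{1-p}$. Thus (b) and (c) hold for a suitable $\lambda=\lambda(n,s,p,\Lambda)$, and
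$$
\inf_{\Omega_1}u\ge h=\big(\lambda TW^{-\theta}\big)^{\frac1{p-1}} .
$$
Since $W\le c$, this proves (\ref{eq:weak}). Combining it with (\ref{eq:supW}) and (\ref{eq:Wd}), we obtain (\ref{eq:Har}).
\QED

We now come to the Wiener-type test.

\begin{Theorem}\label{T:W}
Let $\LL u=f$ in $B_{2R}(x_0)$, and put
$$
H=\sup_{\Omega\cap B_R(x_0)}|u|+\Tail(u;x_0,R)+\big(R^\sigma\|f\|_\infty\big)^{\frac1{p-1}} .
$$
Then $H<\infty$ and, for all $\rho\in(0,R]$,
\begin{equation}\label{eq:osc}
\osc_{\Omega\cap B_\rho(x_0)}u\le cH\exp\Big(-\frac1c\int\limits_\rho^R\delta(x_0,r)^\kappa\,\frac{dr}r\Big).
\end{equation}
In particular, $u$ has an essential limit at $x_0$ if (\ref{eq:W}) holds.
\end{Theorem}

\proof
Theorem \ref{T:sup}, applied to $\pm u$, shows that $H<\infty$. We may assume that $x_0=0$, $R=1$ and $H=1$.
Put $r_j=2^{-j}$, $\delta_0=1$ and $\delta_j=\delta(0,r_j)$ for $j\ge1$.

The density can drop abruptly from one scale to the next, and then the tail is too large for Lemma \ref{L:DG}. We therefore use only some scales.
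An index $j\ge1$ is called {\em dominant} if
\begin{equation}\label{eq:dom}
\delta_i\le2^{(j-i)\sigma/2}\,\delta_j\qquad\text{for all $0\le i<j$.}
\end{equation}
Let $\lambda\in(0,\frac18]$ and $j_0\ge1$ be constants to be chosen. We set $\lambda_j=\lambda\delta_j^\kappa$ if $j$ is dominant and $j\ge j_0$,
and $\lambda_j=0$ otherwise. Finally, let
$$
\omega_0=2,\qquad\omega_{j+1}=(1-\lambda_j)\omega_j .
$$
We claim that there are nested intervals $I_j=[m_j^-,m_j^+]$ of length $\omega_j$ such that $u\in I_j$ a.e. in $\Omega_{r_j}$.

Take $I_0=[-1,1]$ and suppose that $I_0,\dots,I_j$ have been found. If $\lambda_j=0$, we put $I_{j+1}=I_j$.
Let $\lambda_j>0$. Changing the signs of $u$ and $f$ if necessary, we may assume that $u\le\frac12(m_j^-+m_j^+)$ on at least half of $\Omega_{r_j}$.
We rescale $B_{r_j}$ to $B_2$ and apply Lemma \ref{L:DG} with the radii $1$ and $\frac32$, and with
$$
h=\lambda_j\omega_j,\qquad k=m_j^+-2h .
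$$
Its conclusion is $u\le m_j^+-h$ in $\Omega_{r_{j+1}}$, which provides $I_{j+1}$. It remains to check the three assumptions.

In $\Omega_{r_j}$ we have $w=(u-k)^+\le2h\le\omega_j/4$. If $u(x)>k$, then $u(x)-u(y)\ge\omega_j/4$ for all $y$ in a subset of $\Omega_{r_j}$ of at least half its measure.
Hence (a) holds with
$$
Q=c_0\,\delta_j\,\omega_j^{p-1},\qquad c_0=c_0(n,s,p,\Lambda)>0 .
$$
Further, $Y\le c\delta_j$, so that $Y+Y^\theta\le c\delta_j^\theta$. By the definition of $\kappa$,
$$
Qh^{1-p}=c_0\lambda^{1-p}\delta_j^{1-\kappa(p-1)}=c_0\lambda^{1-p}\delta_j^\theta .
$$
Thus (c) holds if $\lambda$ is small.

In the original variables, the left-hand side of (b) is at most
\begin{equation}\label{eq:tail}
c\,r_j^\sigma\Big(\|f\|_\infty+\int\limits_{\Omega\setminus B_{r_{j+1}}}\frac{w(y)^{p-1}}{|y|^\beta}\,dy\Big).
\end{equation}
Let $0\le i\le j$ and $l=j-i$. In $\Omega_{r_i}$ we have
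$$
w\le m_i^+-m_j^++2h\le\omega_i-\omega_j+2h\le\big((1-\lambda)^{-l}-1+2\lambda\big)\,\omega_j ,
$$
and (\ref{eq:dom}) gives
$$
r_j^\sigma\int\limits_{\Omega_{r_i}\setminus B_{r_{i+1}}}|y|^{-\beta}\,dy\le c\,2^{-l\sigma}\delta_i\le c\,2^{-l\sigma/2}\delta_j .
$$
Outside $B_1$ we have $w\le|u|+1$, so this region and $f$ together contribute at most $c\,2^{-j\sigma}$ to (\ref{eq:tail}).
We require $(1-\lambda)^{1-p}\le2^{\sigma/4}$. Since $\delta_j\ge2^{-j\sigma/2}$ and $\omega_j\ge(1-\lambda)^j$, we then have
$2^{-j\sigma}\le2^{-j\sigma/4}\delta_j\omega_j^{p-1}$. Altogether, (\ref{eq:tail}) does not exceed
$$
cQ\Big[\sum_{l\ge0}2^{-l\sigma/2}\big((1-\lambda)^{-l}-1+2\lambda\big)^{p-1}+2^{-j_0\sigma/4}\Big].
$$
The series tends to $0$ as $\lambda\to0$, by dominated convergence. So (b) holds for suitable $\lambda$ and $j_0$ that depend only on $n,s,p,\Lambda$.
The claim is proved.

To conclude, we show that little is lost by using only dominant indices. Given $j$, choose $i\in\{0,\dots,j\}$ that maximizes $2^{i\sigma/2}\delta_i$.
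Then $i$ is either $0$ or dominant, and $\delta_j\le2^{-(j-i)\sigma/2}\delta_i$. Summing geometric series, we find for every $N$ that
$$
\sum_{j\le N}\delta_j^\kappa\le c\Big(1+\sum_{i\le N,\ i\ {\rm dominant}}\delta_i^\kappa\Big)\le c\Big(1+\sum_{i\le N}\lambda_i\Big).
$$
Therefore
$$
\osc_{\Omega_{r_{N+1}}}u\le\omega_{N+1}\le2\exp\Big(-\sum_{i\le N}\lambda_i\Big)\le c\exp\Big(-\frac1c\sum_{j\le N}\delta_j^\kappa\Big).
$$
Since $\delta(0,r)\le2^n\delta_j$ for $r\in[r_{j+1},r_j]$, inequality (\ref{eq:osc}) follows.
\QED

The next theorem is proved in the Appendix.

\begin{Theorem}\label{T:sharp}
Let $K(x,y)=|x-y|^{-n-sp}$.
\begin{itemize}
\item[(i)] Assume $sp<n$, and let $g:(0,1]\to(0,1]$ be any nondecreasing function such that
$$
\int\limits_0^1g(r)^\kappa\,\frac{dr}r<\infty .
$$
Then there exist a bounded domain $\Omega$ with $0\in\partial\Omega$ and a bounded solution of $\LL u=0$ in a ball centered at $0$, such that
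$\delta(0,r)\ge g(r)$ and ${\rm osc}_{\Omega_r}u\ge1$ for all small $r$.
\item[(ii)] There exist open sets $\Omega$ with arbitrarily small $\delta=\delta(0,1)>0$, and nonzero solutions $u\ge0$ of $\LL u=0$ in $B_2$, such that
$$
\delta^{-\frac1{p-1}\left(\frac1\theta-\theta\right)}\inf_{\Omega_1}u\le c\,\sup_{\Omega_1}u .
$$
\end{itemize}
\end{Theorem}

We point out three consequences of the positive results.

\begin{Corollary}[Continuity up to the boundary]
Let $\Omega$ be open and let (\ref{eq:W}) hold at every $x_0\in G\cap\partial\Omega$. Then every solution of $\LL u=f$ in $G$ has a representative
that is continuous on $G\cap\overline\Omega$.
\end{Corollary}

\proof
Condition (\ref{eq:W}) also holds at interior points. We define $u(x_0)$ to be the essential limit given by Theorem \ref{T:W}.
This function is continuous, and it agrees with $u$ at its Lebesgue points.
\QED

For instance, (\ref{eq:W}) holds if $\limsup_{r\to0}\delta(x_0,r)>0$, because $\delta(x_0,t)\ge2^{-n}\delta(x_0,r)$ for $t\in[r,2r]$.
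If the lower limit is positive, then (\ref{eq:osc}) is a H\"older estimate at $x_0$. Condition (\ref{eq:W}) also holds whenever $\Omega$ contains a cusp with vertex $x_0$
that is congruent to
$$
\big\{(x',x_n)~\big|~0<x_n<r_0,\ |x'|<x_n|\log x_n|^{-a}\big\},\qquad r_0<1,\quad 0\le a\le\frac{p-1}{n+sp-p-1}.
$$

\begin{Corollary}[Strong maximum principle]
Let $\LL u\ge0$ in $G$, with $u$ nonconstant on $\Omega$. Then $\inf_{\Omega\cap F}u>\inf_\Omega u$ for every compact set $F\subset G$ with $|\Omega\cap F|>0$.
\end{Corollary}

\proof
Cover $F$ by finitely many balls whose doubles lie in $G$. If $\inf_\Omega u=-\infty$, apply Theorem \ref{T:sup} to $-u$. Otherwise apply (\ref{eq:weak})
to $u-\inf_\Omega u$.
\QED

For $p=2$ and $G=\Omega$ this is the strong maximum principle for the restricted Laplacian in \cite[Section 4]{MN}.
The new point is that $F$ may meet $\partial\Omega$, and that no interior ball condition is needed there.

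\begin{Corollary}[Liouville theorem]
If $\int_1^\infty\delta(0,r)^\kappa\,\frac{dr}r=\infty$, then every bounded solution of $\LL u=0$ in $\R^n$ is constant on $\Omega$.
\end{Corollary}

\proof
In (\ref{eq:osc}) we have $H\le c\sup_\Omega|u|$, and we let $R\to\infty$.
\QED

\begin{Remark}\label{R:theta}
If $(1-s)p\ge n-1$, then Theorems \ref{T:sup}--\ref{T:W} and their corollaries hold with any $\theta\in(0,1)$ and $\kappa=\frac{1-\theta}{p-1}$.
The constants then depend also on $\theta$. Indeed, the value of $\theta$ enters only through Lemma \ref{L:cut}, which is used only for $x\in B_2$.
There $|x-y|\le4$, so the lemma may be applied with a larger value of $s$. We claim no optimality in this range.
\end{Remark}

\begin{Remark}\label{R:local}
For the classical Neumann problem no condition on the density can imply continuity. In the unit disc slit along the positive real axis, the function
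$r^{1/2}\cos(\vartheta/2)$, $0<\vartheta<2\pi$, is harmonic and has zero normal derivative on the slit. It jumps across the slit, although the density there equals $1$.

Notice also that Theorem \ref{T:sharp}(i) shows the optimality of (\ref{eq:W}) as a condition on the density. It does not say that (\ref{eq:W}) is necessary
for continuity in each particular domain.
\end{Remark}

\appendix
\section{Appendix}

Here we prove Theorem \ref{T:sharp}, so $K(x,y)=|x-y|^{-\beta}$. We write $x=(x',x_n)$, and $p^*=\frac{np}{n-\sigma}$ if $\sigma<n$.
Both examples rely on the behaviour of thin cylinders.

\begin{Lemma}\label{L:cyl}
Let $Z$ be a circular cylinder of radius $t$ and height $\ell\ge t$, and let $w\in W^{s,p}(Z)$. Then
\begin{equation}\label{eq:Poin}
\int\limits_Z|w-w_Z|^p\,dx\le c\,\ell^pt^{\sigma-p}\,[w]_Z^p .
\end{equation}
If $\sigma<n$, then also
\begin{equation}\label{eq:Sob}
\|w\|^p_{L^{p^*}(Z)}\le c\Big([w]_Z^p+t^{-\sigma}\int\limits_Z|w|^p\,dx\Big).
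\end{equation}
\end{Lemma}

\proof
Cut $Z$ into $N=\lfloor\ell/t\rfloor$ consecutive congruent cylinders $D_i$. Their height lies between $t$ and $2t$. Jensen's inequality gives
$$
\int\limits_{D_i}|w-w_{D_i}|^p\,dx\le ct^\sigma[w]^p_{D_i},\qquad|w_{D_i}-w_{D_{i+1}}|^p\le ct^{\sigma-n}[w]^p_{D_i\cup D_{i+1}} .
$$
Hence $|w_{D_i}-w_{D_1}|^p\le cN^{p-1}t^{\sigma-n}[w]_Z^p$ for all $i$, and $\int_Z|w-w_{D_1}|^p\le cN^pt^\sigma[w]_Z^p$. This implies (\ref{eq:Poin}).

On each $D_i$, inequality (\ref{eq:Sob}) is the rescaled embedding $W^{s,p}\hookrightarrow L^{p^*}$ for a fixed Lipschitz domain \cite[Theorem 6.7]{DPV}.
Since $p^*>p$, these inequalities can be summed.
\QED

In both examples $\Omega$ is bounded, and $u$ minimizes $[u]_\Omega$ among the functions in $W^{s,p}(\Omega)$ that agree with a bounded datum outside a set $D$.
Truncation does not increase the seminorm. So the direct method provides a minimizer with the same bounds as the datum, and
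\begin{equation}\label{eq:EL}
\EE(u,\psi)=0\qquad\text{for all $\psi\in W^{s,p}(\Omega)$ that vanish outside $D$.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{T:sharp}(ii).}
Fix a unit vector $e\in\R^{n-1}$ and a large constant $L$. For small $t>0$ define $t_*$ by $t_*^{p-\sigma}=Lt^{n-1}$.
Since $\theta<1$, we have $t_*\le t$ if $t$ is small. Let $\Omega=Z\cup Z_*$, where
$$
Z=\{|x'|<t,\ |x_n|<4\},\qquad Z_*=\{|x'-e/2|<t_*,\ |x_n|<4\}.
$$
Then $\delta=\delta(0,1)$ is comparable to $t^{n-1}$. We take $D=\Omega\cap\{|x_n|<2\}$ and the datum $\chi_{Z_*}$, so that $0\le u\le1$ and $\LL u=0$ in $B_2$.

The function $u$ vanishes on half of $Z$. From (\ref{eq:Poin}) and from (\ref{eq:EL}) with $\psi=u\chi_Z$ we obtain
$$
t^{p-\sigma}\int\limits_Zu^p\,dx\le c[u]_Z^p\le c|Z_*|\int\limits_Zu\,dx .
$$
The same argument applies to $1-u$ on $Z_*$. By Jensen's inequality,
$$
(u_Z)^{p-1}\le c\,\frac{t_*^{n-1}}{t^{p-\sigma}}\le c\,L^{1/\theta}\delta^{\frac1\theta-\theta},\qquad
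(1-u_{Z_*})^{p-1}\le c\,\frac{t^{n-1}}{t_*^{p-\sigma}}=\frac cL .
$$
The ball $B_1$ contains a fixed fraction of each cylinder. Thus $\sup_{\Omega_1}u\ge\frac12$ for a suitable $L=L(n,s,p)$, while $\inf_{\Omega_1}u\le cu_Z$.
\QED

\noindent{\bf Proof of Theorem \ref{T:sharp}(i).}
We use two opposite cusps, and show that the jumps between them are too rare to equalize the values of $u$.

\smallskip
\noindent{\em Step 1: the domain and the solution.} Put $r_k=2^{-k}$ and, for $k\ge0$,
$$
g_k=\max\{g(r_k),(k+1)^{-2/\kappa}\},\qquad
\tau_k^{n-1}=\min\Big\{2^{1-n},\ L\max_{0\le j\le k}2^{-(k-j)\sigma/2}g_j\Big\},
$$
where $L\ge1$ will be fixed shortly. The sequence $g_k$ is nonincreasing, $g_0=1$ and $\sum g_k^\kappa<\infty$. Hence $\tau_0=\frac12$ and
\begin{equation}\label{eq:tau}
2^{-\sigma/2}\tau_k^{n-1}\le\tau_{k+1}^{n-1}\le\tau_k^{n-1},\qquad\tau_k^{n-1}\ge2^{1-n}(k+1)^{-2/\kappa},\qquad\sum_k\tau_k^{(n-1)\kappa}<\infty .
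\end{equation}
Let
$$
Z_k=\{|x'|<\tau_kr_k,\ r_{k+1}<x_n\le r_k\},
$$
let $\Omega_+$ be the interior of $\bigcup_{k\ge0}Z_k$, and let $\Omega_-=-\Omega_+$. The set
$$
\Omega=\Omega_+\cup\Omega_-\cup\{\tfrac12<|x|<2\}
$$
is a bounded domain. If $r_{k+1}<r\le r_k$, then $Z_{k+2}\subset B_r$. So $\delta(0,r)\ge c^{-1}\tau_k^{n-1}\ge c^{-1}Lg(r)$ for large $k$, with $c$ independent of $L$.
We fix $L\ge c$.

The datum is $u_0(x)=\max\{-1,\min\{1,2x_n/|x|\}\}$. It equals $\pm1$ on $\Omega_\pm$. It belongs to $W^{s,p}(B_2)$, because
$|u_0(x)-u_0(y)|\le c\min\{1,|x-y|/|x|\}$ and $\sigma<n$. For an integer $m\ge3$ we take
$$
D=\bigcup_{k\ge m}\big(Z_k\cup(-Z_k)\big).
$$
The minimizer $u$ satisfies $|u|\le1$ and $\LL u=0$ in $B_{r_m}$. We will prove that $u\ge\frac12$ in $\Omega_+$ if $m$ is large.
The same argument gives $u\le-\frac12$ in $\Omega_-$, and this completes the proof. No constant below depends on $m$.

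Let $\nu$ be the measure on $\Omega_+$ with density $\tau_k^{n-1}r_k^{-\sigma}$ on $Z_k$. Put
$$
b_k=r_k^{n-\sigma},\qquad\eta_k=\tau_{\lfloor k/2\rfloor}^{\,n-1-p+\sigma}=\tau_{\lfloor k/2\rfloor}^{\,(n-1)\kappa(p-1)} .
$$
We have $\nu(Z_k)\le c\tau_k^{2n-2}b_k$. Moreover, for $x\in Z_k$ with $k\ge3$, the first relation in (\ref{eq:tau}) gives
\begin{equation}\label{eq:cross}
\int\limits_{\Omega\setminus\Omega_+}\frac{dy}{|x-y|^\beta}\le c+c\sum_{j\ge0}\frac{\tau_j^{n-1}r_j^n}{\max\{r_j,r_k\}^\beta}\le c\,\tau_k^{n-1}r_k^{-\sigma}.
\end{equation}

\smallskip
\noindent{\em Step 2: a Hardy inequality.} If $w\in W^{s,p}(\Omega_+)$ vanishes on $Z_0$, then
\begin{equation}\label{eq:Hardy}
\sum_k\tau_k^{p-\sigma}r_k^{-\sigma}\int\limits_{Z_k}|w|^p\,dx\le c\,[w]^p_{\Omega_+}.
\end{equation}
To see this, put $C_k=\tau_k^{n-1+p-\sigma}b_k$ and $e_k=[w]^p_{Z_k\cup Z_{k+1}}$. The weight in (\ref{eq:Hardy}) is comparable to $C_k/|Z_k|$, and $\sum e_k\le2[w]^p_{\Omega_+}$.
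We apply (\ref{eq:Poin}) to $Z_k$, to $Z_{k+1}$ and to the cylinder $\{|x'|<\tau_{k+1}r_{k+1},\ r_{k+2}<x_n<r_k\}$.
The latter lies in $Z_k\cup Z_{k+1}$, contains $Z_{k+1}$ and, by (\ref{eq:tau}), contains a fixed fraction of $Z_k$. We get
$$
\frac{C_k}{|Z_k|}\int\limits_{Z_k}|w-w_{Z_k}|^p\,dx+C_k|w_{Z_k}-w_{Z_{k+1}}|^p\le c\,e_k .
$$
Since $w_{Z_0}=0$ and $C_k\le2^{-(k-j)(n-\sigma)}C_j$ for $j\le k$, it follows that
$$
C_k^{1/p}|w_{Z_k}|\le c\sum_{j<k}2^{-(k-j)(n-\sigma)/p}\,e_j^{1/p}.
$$
Young's inequality for convolutions now yields (\ref{eq:Hardy}).

\smallskip
\noindent{\em Step 3: an isocapacitary inequality.} There is a constant $c_1$ such that, for $w$ as in Step 2 and for every $k$,
\begin{equation}\label{eq:iso}
[w]^p_{\Omega_+}\le b_k\qquad\Longrightarrow\qquad\nu(\{w\ge1\})\le c_1\eta_kb_k .
\end{equation}
Indeed, if $j\ge\lfloor k/2\rfloor$, then the density of $\nu$ on $Z_j$ is at most $\eta_k\tau_j^{p-\sigma}r_j^{-\sigma}$.
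By (\ref{eq:Hardy}), these cylinders together contribute at most $c\eta_kb_k$.

For $j<\lfloor k/2\rfloor$ we combine (\ref{eq:Sob}) and (\ref{eq:Hardy}) to get $\|w\|^p_{L^{p^*}(Z_j)}\le c\tau_j^{-p}b_k$. Hence
$$
\nu(\{w\ge1\}\cap Z_j)\le c\,r_j^{-\sigma}\tau_j^{-p^*}r_k^n\le c\,2^{-(k-j)\sigma}\tau_k^{-p^*}b_k .
$$
The sum over these $j$ is at most $c\,2^{-k\sigma/2}\tau_k^{-p^*}b_k$. This is bounded by $c\eta_kb_k$, because $\tau_k^{-1}$ and $\eta_k^{-1}$ grow at most polynomially
by (\ref{eq:tau}). Thus (\ref{eq:iso}) holds. Enlarging $c_1$, we also have
\begin{equation}\label{eq:start}
\sum_{j\ge k}\nu(Z_j)\le c\,\tau_k^{2n-2}b_k\le c_1\eta_kb_k\qquad\text{for all $k$.}
\end{equation}

\smallskip
\noindent{\em Step 4: conclusion.} We use Maz'ya's method of level sets \cite{Ma}. Put $v=1-u$ and
$$
N(a)=\nu(\{x\in\Omega_+~|~v(x)>a\}).
$$
For $0\le a<a'$, let
$$
w=\min\Big\{\frac{(v-a)^+}{a'-a},\,1\Big\}\chi_{\Omega_+}.
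$$
This function vanishes outside $D$, and it belongs to $W^{s,p}(\Omega)$ by (\ref{eq:cross}). Thus $\EE(v,w)=0$ by (\ref{eq:EL}).
On $\Omega_+\times\Omega_+$ we have
$$
J(v(x)-v(y))(w(x)-w(y))\ge(a'-a)^{p-1}|w(x)-w(y)|^p .
$$
The other pairs are estimated by means of (\ref{eq:cross}) and $0\le v\le2$. As a result,
\begin{equation}\label{eq:level}
(a'-a)^{p-1}[w]^p_{\Omega_+}\le c_2N(a).
\end{equation}
Define
$$
a_m=0,\qquad a_{k+1}=a_k+\big(2^{n-\sigma}c_1c_2\,\eta_k\big)^{\frac1{p-1}}\quad\text{for $k\ge m$.}
$$
We claim that $N(a_k)\le c_1\eta_kb_k$ for all $k\ge m$. For $k=m$ this follows from (\ref{eq:start}), since $v=0$ on $Z_j$ for $j<m$.
If it holds for $k$, then (\ref{eq:level}) with $a=a_k$ and $a'=a_{k+1}$ gives $[w]^p_{\Omega_+}\le b_{k+1}$. By (\ref{eq:iso}), it holds for $k+1$.

Letting $k\to\infty$, we conclude that
$$
\sup_{\Omega_+}v\le\lim_{k\to\infty}a_k=c\sum_{k\ge m}\tau_{\lfloor k/2\rfloor}^{(n-1)\kappa}.
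$$
By (\ref{eq:tau}), the right-hand side is smaller than $\frac12$ for large $m$.
\QED

\end{document}
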